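\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\wt}{\widetilde}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\AA}{{\mathcal A}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
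\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\MF}{\operatorname{MF}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\var}{{\rm var}}
\newcommand{\amb}{{\rm amb}}

\numberwithin{equation}{section}
\title{Hodge structures and branes for Calabi-Yau supervarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sethi proposed that Landau-Ginzburg orbifolds of integral central charge, including the mirrors of rigid Calabi-Yau manifolds, correspond to Calabi-Yau supervarieties. We prove a Hodge-theoretic and a categorical form of this correspondence.
\end{abstract}

\maketitle

\section{Basics}

\subsection{Introduction}

A smooth proper supervariety $X$ has a Hodge to de Rham spectral sequence
$$E_1^{pq}(X)=H^q(X,\Om^p_X)\implies H^{p+q}_{dR}(X),$$
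and hence a Hodge filtration $F^\bullet(X)$. Polishchuk \cite{P} proved that $H_{dR}(X)$ is the cohomology of the bosonization $X_0$, and found that $F^\bullet(X)$ can nevertheless differ from $F^\bullet(X_0)$. He also remarked that an analog of the Hodge decomposition appears to be missing. In this paper we show that $F^\bullet(X)$ does give a Hodge decomposition for the supervarieties that arise in mirror symmetry, with weight equal to the superdimension. We also identify the corresponding category of coherent sheaves.

These supervarieties are defined as follows. Let $W(x_1,\ldots,x_N)$ be a quasihomogeneous polynomial of degree $d$ with an isolated critical point, such that $\sum\deg x_i=(r+1)d$. The associated Landau-Ginzburg orbifold has central charge $c=N-2r-2$. If $r=0$, then the weighted projective hypersurface $Y=\{W=0\}$ is Calabi-Yau of dimension $c$. Its primitive cohomology is given by the Jacobian ring of $W$ (see \cite{Gr,St}), and its derived category is the category of graded matrix factorizations of $W$ (see \cite{Or}). If $r>0$, then $Y$ is Fano of dimension $n=c+2r$, and there may be no Calabi-Yau variety to replace it. This happens for the mirrors of rigid Calabi-Yau threefolds (see \cite{CDP}). In 1994 Sethi \cite{Se} proposed that the missing space is the hypersurface
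\begin{equation}\label{Sethi-eq}
X:\quad W(x)+\theta_1\eta_1+\ldots+\theta_r\eta_r=0,
\end{equation}
where $\theta_\nu,\eta_\nu$ are odd and $\deg\theta_\nu+\deg\eta_\nu=d$. It has trivial Berezinian and dimension $n|2r$, so its superdimension is $c$. Sethi pointed out that no cohomology theory of supermanifolds was known to give even the right Hodge numbers (see \cite[Sec.\ 4.2]{Se}).

Our main result (see Theorem \ref{LG-thm}) establishes two forms of this correspondence. First, $F^\bullet(X)$ defines a pure Hodge structure of weight $c$ on the primitive part of $H^n_{dR}(X)$, and
$$H^{c-q,q}\simeq\Jac(W)_{qd},$$
exactly as for $r=0$. Second, taking $\deg\theta_\nu=0$, we prove that the category
$$\BB(X)=\{B\in D^b(X)\ |\ \Ext^*_X(B,\OO_{X_0}(-l))=0\ \text{ for }0\le l<rd\}$$
is, up to the parity change, the category of graded matrix factorizations of $W$. Its Hochschild homology is therefore the full Landau-Ginzburg state space.

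Both statements follow from theorems that are not specific to weighted hypersurfaces (Theorems \ref{Hodge-thm} and \ref{equiv-thm}). In the same way we realize on Calabi-Yau supervarieties the Calabi-Yau categories that Kuznetsov \cite{K2} attaches to divisors (Corollary \ref{Lef-cor}), as well as every admissible Calabi-Yau subcategory of dimension $n-2$ on a Fano variety of dimension $n\ge3$ (Theorem \ref{Fano-thm}). In each case the Calabi-Yau dimension is the superdimension.

Let us be precise about the scope. The statement on de Rham cohomology accounts only for the untwisted sector of the orbifold, and it holds for any degrees of the odd variables. The statement on categories accounts for all sectors, but uses the degrees $(0,d)$, whereas Sethi takes positive degrees. Passing to a subcategory of $D^b(X)$ is unavoidable: $D^b(X)$ has infinite-dimensional $\Ext^*$-spaces, while on perfect complexes the Serre functor is $[n]$ rather than $[c]$. We make no claims about sigma models as quantum field theories.

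The agreement between the Landau-Ginzburg Hodge numbers and the shifted Hodge numbers of $Y$ goes back to \cite{CDP,Se}. For physical arguments concerning \eqref{Sethi-eq} see \cite{Se,Schw,GKN}. A link between the odd variables and the Calabi-Yau category of a cubic sevenfold is suggested in \cite[Sec.\ 8.3]{GKKN}. Our proof of the Hodge decomposition follows the principle, emphasized in \cite{P}, that supervarieties behave like nilpotent extensions. On the categorical side we use Eisenbud's operators \cite{Eis}. Their invertibility on the K3 category of a cubic fourfold, and their relation to the Atiyah class, are due to Kuznetsov and Markushevich \cite{KM}. The new point is that this invertibility collapses the infinite-dimensional $\Ext^*$-spaces on $X$.

Sec.\ \ref{constr-sec} contains the construction of the supervarieties, and Sec.\ \ref{Hodge-sec} the computation of their Hodge filtration. In Sec.\ \ref{obs-sec} and \ref{Ext-sec} we compute $\Ext$-groups on $X$, and in Sec.\ \ref{equiv-sec} we prove the general equivalence. The applications are in Sec.\ \ref{appl-sec}.

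\bigskip

\noindent
{\it Conventions}. The ground field $k$ is algebraically closed of characteristic zero, and $k=\C$ in statements about Hodge structures. Along with projective schemes we allow closed substacks of $[(\A^N\setminus0)/\Gamma]$, where $\Gamma$ is a one-dimensional group of diagonal matrices whose identity component has positive weights. For such stacks ``locally'' refers to \'etale charts. In either case there is a vector bundle $\VV$ and a line bundle $H$, pulled back from an ample one on the coarse space, with the following property: for a coherent sheaf $F$ and $m\gg0$, $F$ is a quotient of a sum of copies of $\VV\ot H^{-m}$, and $\Ext^{>0}(\VV\ot H^{-m},F)=0$. For schemes one takes $\VV=\OO$.

For a supervariety $X$, we write $D^b(X)$ for the bounded derived category of ${\mathbb Z}/2$-graded coherent sheaves, and $\Pi$ for the parity change. The groups $\Ext^*_X$ include both even and odd morphisms. We call $X$ Calabi-Yau if its Berezinian $\om_X$ is trivial.

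\subsection{The supervariety of a thickening}\label{constr-sec}

Let $Y$ be smooth, connected and projective of dimension $n\ge1$. By a {\it thickening of order} $r\ge1$ of $Y$ we mean a projective $Z$, a line bundle $L$ on $Z$, and a section $s$ of $L$ with the zero scheme $Y$, such that locally $Z\simeq Y\times\Spec k[s]/(s^{r+1})$. In the main example, which we call the {\it divisorial case}, $Y=\{s=0\}$ is a divisor in a smooth projective $P$, and $Z=\{s^{r+1}=0\}$. We then denote by $\iota:Y\to P$ the embedding.

Let $\wt{Z}$ be the superscheme with the structure sheaf ${\bigwedge}^\bullet(\OO_Z^{\oplus r}\oplus(L^{-1})^{\oplus r})$. It carries tautological odd sections $\theta_1,\ldots,\theta_r$ of $\OO$ and $\eta_1,\ldots,\eta_r$ of $L$. We set
$$X=\{s+Q=0\}\sub\wt{Z},\qquad\text{where } Q=\theta_1\eta_1+\ldots+\theta_r\eta_r,$$
and denote by $\pi:X\to Z$ the projection. If $L=M^d$ with $d\ge1$, and $a_\nu+b_\nu=d$, we can instead make $\theta_\nu$ and $\eta_\nu$ sections of $M^{a_\nu}$ and $M^{b_\nu}$. We call the result a {\it regraded version} of $X$.

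\begin{lemma}\label{basic-lem}
The superscheme $X$, or any regraded version of it, is smooth of dimension $n|2r$ with $X_0=Y$, and one has $s^r\eta_\nu=0$ on $X$. In the divisorial case $\om_X$ is the pull-back of $\om_P\ot L^{r+1}$.
\end{lemma}

\begin{proof}
We have $Q^{r+1}=0$ and $Q^r\eta_\nu=0$. Eliminating $s=-Q$, we get locally $\OO_X\simeq\OO_Y[\theta,\eta]$. In the divisorial case $X$ is the divisor $s+Q=0$ in the split supervariety $\wt{P}$, defined in the same way as $\wt{Z}$. Since $\om_{\wt{P}}$ is the pull-back of $\om_P\ot L^r$, the last assertion follows by adjunction.
\end{proof}

\subsection{The Hodge filtration}\label{Hodge-sec}

Consider the divisorial case over $\C$, with $L$ ample. By the Lefschetz theorems, there is an orthogonal decomposition of rational Hodge structures
$$H^*(Y)=H_\amb\oplus H_\var,$$
where $H_\amb=\iota^*H^*(P)$ and $H_\var\sub H^n(Y)$. We write $F^\bullet H_\amb$ and $F^\bullet H_\var$ for the classical Hodge filtrations. We say that $Y$ satisfies the {\it Griffiths condition} if for every $l\ge1$ the residues of the forms in $H^0(P,\om_P(lY))$ span $F^{n+1-l}H_\var$.

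\begin{theorem}\label{Hodge-thm}
Assume that $\om_P\simeq L^{-r-1}$ and that $Y$ satisfies the Griffiths condition. Then for $X$, or any regraded version of it, one has
\begin{equation}\label{Hodge-eq}
F^p(X)=F^pH_\amb\oplus F^{p+r}H_\var\qquad\text{for all }p\ge0.
\end{equation}
In particular, $F^\bullet(X)$ defines on $H_\var$ a polarizable Hodge structure of weight $n-2r$:
$$H_\var=\bigoplus_{p+q=n-2r}H_\var\cap F^p(X)\cap\overline{F^q(X)}.$$
\end{theorem}

We will first reduce the computation to the complex $\Om_Z^\bullet$ of K\"ahler forms on $Z$.

\begin{prop}\label{retract-prop}
The pull-back $\Om_Z^\bullet\to\Om_X^\bullet$ is a split injection of complexes. The same holds for the regraded versions of $X$.
\end{prop}

\begin{proof}
It suffices to treat a regraded version, since $X$ itself corresponds to $M=L$ and $(a_\nu,b_\nu)=(0,1)$. Let $T=\G_m^r$ act on $\wt{Z}$, the $\nu$th factor scaling $\theta_\nu$ and $\eta_\nu$ with the weights $1$ and $-1$. Set $u_\nu=\theta_\nu\eta_\nu$, and consider the morphisms $\wt{Z}\to Z_1\to Z_2$, where locally
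$$\OO_{Z_1}=\OO_Z[u_1,\ldots,u_r]/(u_1^2,\ldots,u_r^2),\qquad \OO_{Z_2}=\OO_Z[Q]/(Q^{r+1}).$$

Trivialize $M$ locally and consider one pair $(\theta,\eta)$. The invariant forms in $\theta,\eta$ are a free module over $k[z]$, where $z=d\theta\,d\eta$, with the basis $1$, $u$, $\theta\,d\eta$, $d\theta\,\eta$. Any product of two of the last three elements is divisible by $z$. Set
$$\lambda=a\,\theta\,d\eta-b\,d\theta\,\eta,\qquad\text{so that } d\lambda=(a+b)z.$$
Since $a+b\neq0$, the quotient of the algebra of invariant forms by $(\lambda,d\lambda)$ has the basis $1,u,du$. A change of trivialization $(\theta,\eta)\mapsto(g^a\theta,g^b\eta)$ multiplies $\lambda$ by $g^{a+b}$. Hence, the forms $\lambda_\nu,d\lambda_\nu$ generate a globally defined dg-ideal in $(\Om^\bullet_{\wt{Z}})^T$, and $\Om^\bullet_{Z_1}$ maps isomorphically onto the quotient.

Next, the symmetric group $S_r$ acts on $Z_1$. In the tensor product of the spaces $\langle1,u_\nu,du_\nu\rangle$, a monomial containing two of the $du_\nu$ changes sign under a transposition. Thus, the invariants have the basis $Q^l$ ($0\le l\le r$), $Q^l\,dQ$ ($0\le l<r$). In other words, $(\Om^\bullet_{Z_1})^{S_r}=\Om^\bullet_{Z_2}$.

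Averaging over $T$, passing to the above quotient, and averaging over $S_r$, we get an $\Om^\bullet_{Z_2}$-linear chain map $\Om^\bullet_{\wt{Z}}\to\Om^\bullet_{Z_2}$, left inverse to the pull-back. It remains to reduce it modulo $s+Q$ and $d(s+Q)$. Indeed, the equation $s+Q=0$ cuts out $X$ in $\wt{Z}$ and a copy of $Z$ in $Z_2$.
\end{proof}

For a complex $K$, let $K^{<p}$ be its quotient by the terms of degree $\ge p$. Fix $p\ge1$, set $l=p+r$ and $I=\OO_P(-Y)$, and consider the quotient
$$K=[\OO_P/I^l\to\Om^1_P/I^{l-1}\Om^1_P\to\ldots\to\Om_P^{l-1}/I\Om_P^{l-1}]$$
of $\Om_P^\bullet$. Until the end of Sec.\ \ref{Hodge-sec} we use the analytic topology. This is harmless by GAGA, since the terms of all our de Rham complexes are coherent sheaves on $P$.

\begin{lemma}\label{Poincare-lem}
The natural maps $K\to\Om_Y^{<l}$ and $K^{<p}\to\Om_Z^{<p}$ are quasi-isomorphisms.
\end{lemma}

\begin{proof}
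Locally $P$ is the product of $Y$ and a disk with the coordinate $s$. Then $K=\Om_Y^{<l}\oplus\bigoplus_{w\ge1}K_w$, where $K_w$ consists of the forms $s^w\beta+s^{w-1}ds\wedge\gamma$ with $\beta,\gamma\in\Om_Y^{<l-w}$. Up to a shift, $K_w$ is the cone of $w\cdot\id$ on $\Om_Y^{<l-w}$, so it is acyclic. This proves the first assertion. For $w>r$ the complex $K_w$ lives in degrees $<p$. The second map is surjective, and its kernel is the sum of these $K_w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Hodge-thm}]
Since $H^0(\om_P(rY))=H^0(L^{-1})=0$, the Griffiths condition gives $F^{n+1-r}H_\var=0$. By the Hodge symmetry, $F^rH_\var=H_\var$. This proves \eqref{Hodge-eq} for $p=0$.

Now let $p\ge1$. The subspace $F^p(X)$ is the kernel of the map $H^*(Y,\C)\to H^*(\Om_X^{<p})$ induced by the inclusion of constants. By Proposition \ref{retract-prop} and Lemma \ref{Poincare-lem}, we have
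$$F^p(X)=\ker(H^*(Y,\C)\to H^*(K^{<p})),\qquad F^l(Y)=\ker(H^*(Y,\C)\to H^*(K)).$$
Thus, $F^l(Y)\sub F^p(X)$. The morphisms $Y\to X\to P$ and the strictness of $\iota^*$ give
$$F^pH_\amb\sub F^p(X)\sub F^p(Y).$$
Hence, $F^p(X)=F^pH_\amb\oplus(F^p(X)\cap H_\var)$, and it remains to show that every $x\in F^p(X)\cap H_\var$ lies in $F^lH_\var$.

Since $K^{<p}$ projects to $\OO_P/I^l$, the class $x$ goes to zero in $H^n(\OO_P/I^l)$. Let $x'\in H^{n+1}_c(P\setminus Y)$ be the coboundary of $x$. Comparing the surjections $\C_P\to\C_Y$ and $\OO_P\to\OO_P/I^l$, we see that $x'$ goes to zero in $H^{n+1}(P,I^l)$. If $x'$ is represented by a closed form $\phi$ with compact support in $P\setminus Y$, then this image is represented by $\phi^{0,n+1}$. Therefore, $\int\phi\wedge\psi=0$ for all $\psi\in H^0(\om_P(lY))$. The residue map is transpose to the coboundary, so $x$ is orthogonal to the residues of all such $\psi$. By the Griffiths condition, $x$ lies in the orthogonal of $F^{n+1-l}H_\var$ in $H_\var$, which is $F^lH_\var$.
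\end{proof}

\begin{remark}
The decomposition of $H^n_{dR}(X)$ can be recovered without reference to $P$. Indeed, by \eqref{Hodge-eq}, the ambient part of $H^n_{dR}(X)$ is the sum of its subspaces $F^p(X)\cap\overline{F^{n-p}(X)}$, and $H_\var$ is the orthogonal complement.
\end{remark}

\section{Coherent sheaves}

In this section $(Z,L,s)$ is an arbitrary thickening of order $r$, and $X$ is not regraded.

\subsection{The obstruction morphism}\label{obs-sec}

Every object of $D^b(Y)$ is represented by a bounded above complex of vector bundles $(F^\bullet,\de)$ whose terms and differentials lift to bundles $\wt{F}^h$ and maps $\wt{\de}$ on $Z$. Indeed, we can build a resolution from right to left, taking $F^h$ to be a sum of copies of $(\VV\ot H^{-m_h})|_Y$. If $m_h\gg m_{h+1}$, then every map $F^h\to F^{h+1}$ lifts. In the divisorial case the same argument gives a lifting to $P$.

Following \cite{Eis}, we write
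$$\wt{\de}^2=s\wt{\tau},\qquad \wt{\tau}:\wt{F}^h\to\wt{F}^{h+2}\ot L^{-1}.$$
The map $\wt{\tau}$ is well defined modulo $s^r$, and it commutes with $\wt{\de}$ modulo $s^r$. Its restriction to $Y$ is a chain map
$$\tau_F:F\to F\ot L^{-1}[2].$$

\begin{lemma}\label{tau-lem}
(i) As a morphism in $D^b(Y)$, $\tau_F$ does not depend on the choices and is functorial in $F$. It is compatible with shifts and with twists by $L$.

\noindent
(ii) In the divisorial case, $\Cone(\tau_F)\simeq L\iota^*\iota_*F[1]$.

\noindent
(iii) Let $e:\Om^1_Y\to L^{-1}|_Y[1]$ be the class of the extension $0\to L^{-1}|_Y\to\Om^1_Z|_Y\to\Om^1_Y\to0$. Then, up to a sign, $\tau_F$ is the composition of the Atiyah class $F\to F\ot\Om^1_Y[1]$ with $\id\ot e$.
\end{lemma}

\begin{proof}
(i) Suppose that a chain map $f$ between two lifted complexes has a lifting $\wt{f}$. Then $\wt{\de}\wt{f}-\wt{f}\wt{\de}=sg$ for some $g$, defined modulo $s^r$. It follows that $\tau f-f\tau=\de g+g\de$ on $Y$. An arbitrary morphism in $D^b(Y)$ between two lifted complexes is a roof of two such chain maps: it suffices to take the terms of the apex sufficiently negative. The last assertion is clear.

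\noindent
(ii) Choose the lifting on $P$. The bundles $\wt{F}^h\oplus(\wt{F}^{h+1}\ot L^{-1})$ form a complex with the differential
$$(x,y)\mapsto(\wt{\de}x+sy,\ -\wt{\tau}x-\wt{\de}y).$$
The map $(x,y)\mapsto x|_Y$ onto $\iota_*F$ has a contractible kernel. The restriction of this resolution to $Y$ is $\Cone(\tau_F)[-1]$.

\noindent
(iii) Let $J^h$ be the restriction to $Y$ of the sheaf of first jets of $\wt{F}^h$. We have a surjection $v:J^h\to F^h$ with the kernel $F^h\ot\Om^1_Z|_Y$. We also have an embedding $\epsilon:F^h\ot L^{-1}\to J^h$, whose cokernel is the sheaf of first jets of $F^h$. By the Leibniz rule, the map $\de'$ induced on $J^\bullet$ by $\wt{\de}$ satisfies $(\de')^2=\epsilon\tau v$. Hence, the sheaves $J^h\oplus(F^{h+1}\ot L^{-1})$ form a complex with the differential
$$(x,y)\mapsto(\de'x+\epsilon y,\ -\tau vx-\de y).$$
It is an extension of $F$ by $C=\Cone(F\ot L^{-1}\to F\ot\Om^1_Z|_Y)$. Its push-out along the quasi-isomorphism $C\to F\ot\Om^1_Y$ is the jet extension, which defines the Atiyah class. Its push-out along $C\to F\ot L^{-1}[1]$ is the extension with the class $\pm\tau_F$. These two maps from $C$ form a roof representing $\pm\id\ot e$, so the assertion follows.
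\end{proof}

\subsection{Computing Ext-groups}\label{Ext-sec}

Let $i:Y\to X$ be the embedding, and let $i':X'\to X$ be the closed subscheme $\theta_1=\ldots=\theta_r=0$. Then $s=0$ on $X'$, so $X'$ is split:
$$\OO_{X'}=\bigoplus_{j=0}^r{\bigwedge}^jV\ot L^{-j}|_Y,$$
where $V$ is the $k$-span of the $\eta_\nu$. Let $\rho:X'\to Y$ be the projection. We will study the functor
$$\Phi=i'_*\rho^*:D^b(Y)\to D^b(X).$$
Note that it comes from an exact functor on coherent sheaves.

\begin{prop}\label{Ext-prop}
(i) For $F\in D^b(Y)$ one has $Li^*\Phi F\simeq\bigoplus_{m\ge0}\Pi^mF[m]\ot S_m$, where $S=\bigoplus S_m=k[t_1,\ldots,t_r]$.

\noindent
(ii) For $F,F'\in D^b(Y)$ the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\Ext^*_X(\Phi F,\Phi F')$ is finite-dimensional;
\item[(b)] $\Phi:\Ext_Y^*(F,F')\to\Ext^*_X(\Phi F,\Phi F')$ is an isomorphism;
\item[(c)] $\Ext_Y^*(F,\Cone(\tau_{F'})\ot L^{-j})=0$ for $0\le j<r$.
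\end{enumerate}
\end{prop}

\begin{proof}
{\bf Step 1. A resolution of $\Phi F$}. Choose $\wt{F}^\bullet$ as in Sec.\ \ref{obs-sec}, and consider the graded right $\OO_X$-module
$$R=\bigoplus_{h,m}\Pi^m\pi^*\wt{F}^h\ot S_m,$$
where the summand $(h,m)$ has degree $h-m$. In each degree it is a vector bundle. Set
$$D_\theta=\sum\theta_\nu\frac{\partial}{\partial t_\nu},\qquad D_\eta=\sum\eta_\nu t_\nu,\qquad D=(-1)^m\wt{\de}+D_\theta+\wt{\tau}D_\eta.$$
Here $\theta_\nu$ and $\eta_\nu$ act by left multiplication on $\OO_X$, and they commute with the operators on $S$. Since $s^r\eta_\nu=0$, the operator $\wt{\tau}D_\eta$ is well defined and commutes with $\wt{\de}$. We have $D_\theta^2=D_\eta^2=0$ and $D_\theta D_\eta+D_\eta D_\theta=Q$. Hence, $D$ is even of degree $1$, and
$$D^2=(s+Q)\wt{\tau}=0.$$

Setting $t_\nu=\theta_\nu=0$, we get a chain map $R\to\Phi F$. We claim that it is a quasi-isomorphism. Filter both sides by $h$. This filtration is finite in each degree, and on the associated graded of $R$ only $D_\theta$ survives. But $(k[\theta]\ot S,D_\theta)$ is the de Rham complex of $\A^r$, which in characteristic zero is a resolution of $k$. Since $\OO_X$ is flat over $k[\theta]$, the claim follows. Restricting $R$ to $Y$, we get (i).

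\noindent
{\bf Step 2. Decomposing the Hom-complex}. Represent $F'$ by a bounded complex of coherent sheaves. Then $\Ext^*_X(\Phi F,\Phi F')$ is the hypercohomology of
$$\underline{\Hom}_X(R,\Phi F')=\bigoplus_{j,m}\underline{\Hom}_Y(F[m],F'\ot L^{-j})\ot{\bigwedge}^jV\ot S_m^\vee.$$
The operator $D_\theta$ induces zero on this complex, since the $\theta_\nu$ annihilate $\Phi F'$. Thus, the differential is the sum of the differential of $\underline{\Hom}_Y$ and of $\pm\tau_F^*\ot\kappa$, where
$$\kappa:{\bigwedge}^jV\ot S_m^\vee\to{\bigwedge}^{j+1}V\ot S_{m-1}^\vee$$
is dual to the Koszul differential. In particular, it preserves $w=j+m$. The summand $w=0$ is $\underline{\Hom}_Y(F,F')$, and its inclusion induces the map in (b).

For $w\ge1$ the Koszul complex is exact, so it is a direct sum of two-term complexes $N\xrightarrow{\id}N$. Hence, the part $w\ge1$ of our complex is a direct sum of shifted cones of the maps
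$$\tau_F^*:\underline{\Hom}_Y(F,F'\ot L^{-j})\to\underline{\Hom}_Y(F,F'\ot L^{-j-1})[2],\qquad 0\le j<r.$$
Each $j$ occurs infinitely many times, because $\kappa\neq0$ on ${\bigwedge}^jV\ot S_m^\vee$ for $j<r$ and $m\ge1$. By Lemma \ref{tau-lem}(i), on hypercohomology $\tau_F^*$ agrees with the composition with $\tau_{F'\ot L^{-j}}$. Thus, if (c) holds, the part $w\ge1$ has zero hypercohomology. Otherwise its hypercohomology is infinite-dimensional.
\end{proof}

\subsection{The equivalence}\label{equiv-sec}

Let $\AA\sub D^b(Y)$ be an admissible subcategory, and let $\EE=\AA^\perp$, so that $\AA={}^\perp\EE$. We impose the same orthogonality conditions on $X$:
$$\BB(X)=\{B\in D^b(X)\ |\ \Ext^*_X(B,i_*E)=0\ \text{ for all }E\in\EE\}.$$
Let $\BB_+(X)\sub\BB(X)$ consist of the complexes whose cohomology sheaves are locally generated by even sections.

\begin{theorem}\label{equiv-thm}
Assume that
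\begin{equation}\label{main-cond}
\Cone(\tau_T)\ot L^{-j}\in\EE\qquad\text{for all }T\in\AA\text{ and }0\le j<r.
\end{equation}
Then $\Phi$ induces an equivalence $\AA\simeq\BB_+(X)$, and there is an orthogonal decomposition $\BB(X)=\BB_+(X)\oplus\Pi\BB_+(X)$. If in addition $\om_Y\simeq L^{-r}|_Y$, then $\BB(X)$ has the Serre functor $[n-2r]$.
\end{theorem}

The main issue is essential surjectivity, for which we need two lemmas.

\begin{lemma}\label{lowest-lem}
Assume \eqref{main-cond}, and let $C\in\BB(X)$, $T\in\AA$. If $\Ext_X^h(C,\Phi T)=0$ for all $h\le h_0$, then $\Ext_X^h(C,i_*T)=0$ for all $h\le h_0$.
\end{lemma}

\begin{proof}
By \eqref{main-cond} and the definition of $\BB(X)$, the powers of $\tau$ give isomorphisms
\begin{equation}\label{period-eq}
\Ext^{h-2j}_X(C,i_*T)\simeq\Ext^h_X(C,i_*(T\ot L^{-j})),\qquad 0\le j\le r.
\end{equation}
There is an exact triangle $T'\to\Phi T\to i_*T$, in which $T'$ is an iterated extension of the objects $\Pi^ji_*(T\ot L^{-j})$ with $1\le j\le r$. Suppose that $\Ext_X^*(C,i_*T)\neq0$, and let $h$ be the lowest degree in which it is nonzero. Since $h+1-2j<h$ for $j\ge1$, \eqref{period-eq} gives $\Ext_X^{h+1}(C,T')=0$. Hence, $\Ext_X^h(C,\Phi T)$ surjects onto $\Ext_X^h(C,i_*T)$, and so $h>h_0$.
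\end{proof}

\begin{lemma}\label{test-lem}
There exists a vector bundle $U$ on $Y$ with the following property. If $C\in D^b(X)$ and $\Ext^h_X(C,i_*U)=0$ for all $h\le h_0$, then $\HH^b(C)=0$ for all $b\ge n-h_0$.
\end{lemma}

\begin{proof}
Choose a morphism $f:Y\to\P^n$ that is finite on the coarse space, and set $U=\bigoplus_{l=0}^n\VV\ot f^*\OO(l)\ot\om_Y$. Let $M=f_*(Li^*C\ot\VV^\vee)$. By adjunction and Serre duality, $H^b(\P^n,M(-l))=0$ for $0\le l\le n$ and $b\ge n-h_0$. The Beilinson spectral sequence
$$E_1^{-l,b}=H^b(M(-l))\ot\Om^l_{\P^n}(l)\implies\HH^{b-l}(M)$$
shows that $M$ has no cohomology sheaves in degrees $\ge n-h_0$. The functor $f_*(-\ot\VV^\vee)$ is exact and kills no nonzero sheaf, so the same is true for $Li^*C$. By Nakayama's lemma, it is true for $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv-thm}]
We extend all functors on $D^b(Y)$ to ${\mathbb Z}/2$-graded complexes. By Proposition \ref{Ext-prop}(i), $\Phi F$ lies in $\BB(X)$ if and only if $F\in\AA\oplus\Pi\AA$. By Proposition \ref{Ext-prop}(ii), $\Phi$ is fully faithful on $\AA\oplus\Pi\AA$. Thus, for the first assertion it suffices to show that every $B\in\BB(X)$ has the form $\Phi F$ for some bounded complex $F$.

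Since $\rho$ is finite flat and $\rho^!F\simeq\Pi^r\rho^*(F\ot L^r)$, the functor $\Phi$ has a left adjoint on bounded above complexes. It sends $B$ to
$$N=\Pi^r\rho_*(Li'^*B)\ot L^r.$$
Let $\alpha$ and $\beta$ be the left and right adjoints to the inclusion of $\AA$. Let $N_{\ge-m}$ denote the canonical truncation, and set $F_m=\alpha(N_{\ge-m})$. The composition $N\to N_{\ge-m}\to F_m$ corresponds to a morphism $B\to\Phi F_m$. Its cone $C_m$ lies in $\BB(X)$.

Take $T=\beta(U)$, where $U$ is as in Lemma \ref{test-lem}, and choose $b$ such that $T$ has cohomology only in degrees $\ge-b$. By full faithfulness and adjunction, the map $\Ext_X^h(\Phi F_m,\Phi T)\to\Ext_X^h(B,\Phi T)$ is identified with
$$\Ext_Y^h(N_{\ge-m},T)\to\Ext_Y^h(N,T).$$
This is an isomorphism for $h\le m-b$. Hence, $\Ext_X^h(C_m,\Phi T)=0$ for $h\le m-b$. The cone of $T\to U$ lies in $\EE$, so Lemma \ref{lowest-lem} gives
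$$\Ext_X^h(C_m,i_*U)\simeq\Ext_X^h(C_m,i_*T)=0\qquad\text{for }h\le m-b.$$
By Lemma \ref{test-lem}, $C_m$ has cohomology only in degrees $<n+b-m$.

Suppose that $B$ has cohomology in degrees $\ge g$. For $m\gg0$ the map $B\to\Phi F_m$ is then an isomorphism on cohomology in degrees $\ge g$. Since $\Phi$ commutes with truncation, we get
$$B\simeq(\Phi F_m)_{\ge g}\simeq\Phi((F_m)_{\ge g}),$$
as required.

Finally, if $\om_Y\simeq L^{-r}|_Y$, then for $F,F'\in\AA$ the morphism $\tau^r$ and Serre duality on $Y$ give functorial isomorphisms
$$\Hom(F,F')\simeq\Ext^{2r}(F,F'\ot\om_Y)\simeq\Ext^{n-2r}(F',F)^\vee.\qedhere$$
\end{proof}

\begin{remark}
Theorem \ref{equiv-thm} is an analog of Kashiwara's equivalence for $D$-modules supported at a point. The term $Q$ in the equation of $X$ is responsible for the Weyl algebra relations between $t_\nu$ and $\partial/\partial t_\nu$, and Lemma \ref{lowest-lem} replaces local nilpotence. Note also that $\Phi$ lifts to a dg-functor, so the equivalence identifies Hochschild homology and cohomology.
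\end{remark}

\section{Some applications}\label{appl-sec}

\subsection{Lefschetz decompositions}

Consider the divisorial case. As in \cite{K2}, assume that $\om_P\simeq L^{-r-1}$ and that there is a semiorthogonal decomposition into admissible subcategories
\begin{equation}\label{Lef-eq}
D^b(P)=\langle\CC\ot L^{-r},\ldots,\CC\ot L^{-1},\CC\rangle.
\end{equation}
The resolution $[L^{-1}\to\OO_P]$ of $\OO_Y$ shows that $L\iota^*$ is fully faithful on $\CC$, and that the subcategories $L\iota^*\CC\ot L^{-j}$, $0\le j<r$, are semiorthogonal. Thus, they generate an admissible subcategory $\EE\sub D^b(Y)$. The category $\AA={}^\perp\EE$ is the Kuznetsov component of $Y$.

\begin{cor}\label{Lef-cor}
In this situation $X$ is a Calabi-Yau supervariety of dimension $n|2r$, and $\AA\simeq\BB_+(X)$ is a Calabi-Yau category of dimension $n-2r$.
\end{cor}

\begin{proof}
By Lemma \ref{basic-lem} and Theorem \ref{equiv-thm}, we only need to check \eqref{main-cond}. Let $T\in\AA$. Since $\iota^!=L\iota^*(-)\ot L[-1]$, the object $\iota_*T$ is left orthogonal to $\CC\ot L^{-j}$ for $1\le j\le r$. Hence, $\iota_*T\in\CC$. By Lemma \ref{tau-lem}(ii), we get $\Cone(\tau_T)\in L\iota^*\CC$.
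\end{proof}

\begin{example}
The hypotheses hold for $P=\P^5$ with $L=\OO(3)$, for a smooth hyperplane section of $G(2,5)$ with $L=\OO(2)$, and for $G(3,10)$ with $L=\OO(1)$ (see \cite[Sec.\ 4]{K2}). Thus, the K3 categories of cubic fourfolds, of ordinary Gushel-Mukai fourfolds and of Debarre-Voisin hyperplane sections live on Calabi-Yau supervarieties of dimensions $4|2$, $4|2$ and $20|18$.
\end{example}

\subsection{Landau-Ginzburg orbifolds}

Let $W\in k[x_1,\ldots,x_N]$ be quasihomogeneous of degree $d$ with respect to positive weights $w_i$ with $\gcd(w_i)=1$, and assume that $W$ has an isolated critical point at $0$. Let $G\sub SL_N$ be a finite diagonal group that preserves $W$ and contains the subgroup $\mu_d$ of the grading torus $\G_m$. Then $\sum w_i=(r+1)d$ for an integer $r\ge0$, and the central charge is
$$c=\sum(1-2w_i/d)=N-2r-2.$$
The group $\Gamma=G\cdot\G_m$ scales $W$ by a character $\chi$ with the kernel $G$, and $\det=\chi^{r+1}$. Let $\MF_\Gamma(W)$ be the homotopy category of $\Gamma$-equivariant matrix factorizations of $W$.

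We assume that $r\ge1$, the case $r=0$ being classical. Let us apply our construction to $P=[(\A^N\setminus0)/\Gamma]$, $L=\OO(\chi)$ and $s=W$. We get the hypersurface $X$ given by \eqref{Sethi-eq}. For a character $\lambda$ of $\Gamma$, let $\deg\lambda\in{\mathbb Z}$ be its restriction to $\G_m$. We define $\BB(X)$ using the subcategory $\EE$ generated by the line bundles $\OO_Y(\lambda)$ with $-rd<\deg\lambda\le0$.

\begin{theorem}\label{LG-thm}
The hypersurface $X$ is a smooth proper Calabi-Yau superorbifold of superdimension $c$, with the following properties.

\noindent
(i) For $k=\C$, the filtration $F^\bullet(X)$ defines on $H_\var\sub H^{N-2}_{dR}(X)$ a polarizable Hodge structure of weight $c$, and
$$H^{c-q,q}\simeq\Jac(W)^G_{qd}.$$
In particular, $h^{c,0}=1$. The same holds for all regraded versions of $X$.

\noindent
(ii) There is an equivalence $\BB_+(X)\simeq\MF_\Gamma(W)$, and $\BB(X)=\BB_+(X)\oplus\Pi\BB_+(X)$.

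\noindent
(iii) The Hochschild homology of $\BB_+(X)$ is the Landau-Ginzburg state space
$$\bigoplus_{g\in G}\bigl(\Jac(W_g)\,dx_g\bigr)^G,$$
where $W_g$ is the restriction of $W$ to the fixed subspace of $g$, and $dx_g$ is a constant volume form on this subspace.
\end{theorem}

\begin{proof}
We have $n=N-2$ and $\om_P\simeq L^{-r-1}$, so the first assertion follows from Lemma \ref{basic-lem}.

\noindent
(i) By the theorem of Griffiths and Steenbrink \cite{Gr,St}, a weighted hypersurface whose cone has an isolated singularity satisfies the Griffiths condition. Moreover, the residues of the forms with a pole of order $l$ identify $F^{n+1-l}H_\var/F^{n+2-l}H_\var$ with $\Jac(W)_{ld-\sum w_i}$. Both statements pass to $G$-invariants. It remains to apply Theorem \ref{Hodge-thm} and take $l=q+r+1$, so that $n+1-l=(c-q)+r$.

\noindent
(ii) The line bundles $\OO(\lambda)$ with $-(r+1)d<\deg\lambda\le0$, ordered by degree, form a full exceptional collection on $P$. Hence, \eqref{Lef-eq} holds with $\CC$ generated by those with $-d<\deg\lambda\le0$, and the corresponding subcategory $\EE$ is the one above. Orlov's theorem \cite{Or}, in the equivariant form \cite[Thm.\ 3.5]{BFK2}, says that the orthogonal to $\EE$ in $D^b(Y)$ is quasi-equivalent to $\MF_\Gamma(W)$. Now apply Corollary \ref{Lef-cor} and Theorem \ref{equiv-thm}.

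\noindent
(iii) This follows from (ii), since the Hochschild homology of $\MF_\Gamma(W)$ is given by the stated formula (see \cite{PV,BFK1}).
\end{proof}

\begin{example}
Let $W$ be a cubic in nine variables and $G=\mu_3$. Then $X$ has dimension $7|4$. For $p=0,\ldots,7$, the dimensions of $E_\infty^{p,7-p}$ are
$$(0,0,1,84,84,1,0,0)\ \text{ for }X_0,\qquad (1,84,84,1,0,0,0,0)\ \text{ for }X.$$
This applies in particular to Sethi's hypersurface, in which $(\deg\theta_\nu,\deg\eta_\nu)=(1,2)$.

Now let $G=\{(\zeta_1,\zeta_2,\zeta_3)\in\mu_3^3\ |\ \zeta_1\zeta_2\zeta_3=1\}$ act by scaling three triples of variables, and let $W$ be $G$-invariant. This orbifold is mirror to the rigid Calabi-Yau threefold obtained by resolving $E^3/\mu_3$, where $E$ is the Fermat elliptic curve (see \cite{CDP}). For suitable K\"ahler forms, Sheridan and Smith \cite{SS} identify the split-closed derived Fukaya category of this threefold with $\MF_\Gamma(W)$, for a cubic $W$ over the Novikov field. Their result is conditional on foundational properties of the Fukaya category listed in \cite{SS}. Under the same assumptions, Theorem \ref{LG-thm} identifies this Fukaya category with $\BB_+(X)$. In this sense the mirror of the rigid threefold is a Calabi-Yau superorbifold of dimension $7|4$.
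\end{example}

\subsection{The case of two odd variables}

For $r=1$ no ambient variety is needed, because the thickening can be read off from the category. Let $Y$ be a smooth projective variety, and let $\AA\sub D^b(Y)$ be admissible. The projections $\alpha$ and $\beta$ onto $\AA$ are Fourier-Mukai functors, and the maps $\id\to\alpha$ and $\beta\to\id$ come from morphisms of kernels (see \cite{K1}). The Serre functor of $\AA$ is $\beta S_Y$, where $S_Y$ is that of $D^b(Y)$. We say that $\AA$ is Calabi-Yau of dimension $c$ if there is an isomorphism of kernels $\beta S_Y\alpha\simeq\alpha[c]$.

\begin{theorem}\label{Fano-thm}
Let $Y$ be a smooth Fano variety of dimension $n\ge3$, and let $\AA\sub D^b(Y)$ be an admissible subcategory which is Calabi-Yau of dimension $n-2$. Then there exists a smooth Calabi-Yau supervariety $X$ of dimension $n|2$ with $X_0=Y$, such that $\AA\simeq\BB_+(X)$.
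\end{theorem}

\begin{proof}
Since $S_Y({}^\perp\AA)=\AA^\perp$ is annihilated by $\beta$, the morphism of kernels $\beta S_Y\to\beta S_Y\alpha$ is an isomorphism. Consider the composition
$$\sigma:\id\to\alpha\simeq\beta S_Y[2-n]\to S_Y[2-n]=(-)\ot\om_Y[2].$$
For $T\in\AA$ the first arrow is an isomorphism, so $\Cone(\sigma_T)\in\AA^\perp$.

By the Hochschild-Kostant-Rosenberg isomorphism (see \cite{Cal}), $\sigma$ is an element of
$$\Ext^2_{Y\times Y}(\Delta_*\OO_Y,\Delta_*\om_Y)\simeq H^2(\om_Y)\oplus\Ext^1(\Om^1_Y,\om_Y)\oplus\Hom(\Om^2_Y,\om_Y),$$
where the middle summand acts by composition with the Atiyah class. The outer summands are $H^{n-2}(\OO_Y)^\vee$ and $H^0(\Om_Y^{n-2})$. They vanish by Kodaira vanishing and the Hodge symmetry. Thus, $\sigma$ comes from a class $e\in\Ext^1(\Om^1_Y,\om_Y)$.

Let $Z$ be the square zero extension of $Y$ by $\om_Y$ with the class $e$. Since $H^1(\om_Y)=H^2(\om_Y)=0$, the restriction $\Pic(Z)\to\Pic(Y)$ is an isomorphism. Let $L$ be the extension of $\om_Y^{-1}$ to $Z$. It is ample, so $Z$ is projective. The map $L^{-1}\to\om_Y\sub\OO_Z$ gives a section $s$ of $L$, and $(Z,L,s)$ is a thickening of order $1$. By Lemma \ref{tau-lem}(iii), $\tau_T=\pm\sigma_T$. Hence, \eqref{main-cond} holds, and Theorem \ref{equiv-thm} gives $\AA\simeq\BB_+(X)$.

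Finally, the even part of $\OO_X$ is $\OO_Z$, so an even line bundle on $X$ is determined by its restriction to $Y$. Since $\om_X|_Y\simeq\om_Y\ot L|_Y$ is trivial, $X$ is Calabi-Yau.
\end{proof}

\end{document}
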